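\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newtheorem*{problem}{Problem}
\newtheorem*{splitthm}{Theorem \ref{thm:split}}
\newtheorem*{abelthm}{Theorem \ref{thm:abelian}}
\newtheorem*{freethm}{Theorem \ref{thm:free}}
\newtheorem*{critthm}{Theorem \ref{thm:criterion}}
\newtheorem*{hypthm}{Theorem \ref{thm:hyperbolic}}

\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\gen}{\operatorname{genus}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathrm{W}}

\begin{document}

\title[Genus Bounds for Mixed Commutator Length]{Genus Bounds and the Equivalence Problem for Mixed Commutator Length}
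\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of Results}

In this paper we answer a question of M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura about two ways of counting commutators. Let $N$ be a normal subgroup of a group $G$ and let $\Gamma=G/N$. For $z\in[G,N]$, the \emph{commutator length} $\cl_G(z)$ is the least number of commutators with product $z$. The \emph{mixed commutator length} $\cl_{G,N}(z)$ is defined in the same way, using only commutators $[a,n]$ with $a\in G$ and $n\in N$. Clearly $\cl_G\leq\cl_{G,N}$. The two lengths are \emph{equivalent} if $\cl_{G,N}\leq C\cl_G$ on $[G,N]$ for some constant $C$.

The stabilizations $\scl_G$ and $\scl_{G,N}$ of these lengths are dual to quasimorphisms \cite{Ba,KKMM}. They are compared by means of a vector space $\W(G,N)$ of invariant quasimorphisms on $N$ which do not extend to $G$ (see Section \ref{sec:mixed}). If $\W(G,N)=0$ then the stable lengths are equivalent \cite{K1}, and the stable comparison problem has recently been treated in full generality \cite{K4}. Much less is known before stabilizing. Kawasaki, Kimura, Matsushita and Mimura proved that $\cl_G$ and $\cl_{G,N}$ are equivalent when $G\rightarrow\Gamma$ splits and when $\Gamma$ is finite \cite[Theorems 7.1 and 7.2]{KKMM}. The two lengths coincide when $\Gamma$ is locally cyclic, and they can differ by a factor of two in wreath products \cite{K2}. The following appears as \cite[Problem 9.15]{K1} and \cite[Open Problem 10.5]{K3}.

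\begin{problem}
If $\W(G,N)=0$, are $\cl_G$ and $\cl_{G,N}$ equivalent?
\end{problem}

We show that the answer is no. The natural test case is that of a \emph{virtually split} extension, meaning that some finite index subgroup of $\Gamma$ lifts to $G$. This condition forces $\W(G,N)=0$, and it includes both cases treated in \cite{KKMM}. We show that even here $\cl_{G,N}$ need not be bounded by any function of $\cl_G$.

\begin{splitthm}
There is a finitely generated group $G$ with a normal subgroup $N$ such that $G\rightarrow G/N$ virtually splits, and there are $z_n\in[G,N]$ with
\[
\cl_G(z_n)\leq1\qquad\text{and}\qquad\cl_{G,N}(z_n)\rightarrow\infty.
\]
\end{splitthm}

The same thing can happen when the quotient is abelian and the two stable lengths are equal.

\begin{abelthm}
There is a two-generator group $G$ with abelianization $\Z^2$ such that, for $N=[G,G]$, we have $\W(G,N)=0$ and $\scl_G=\scl_{G,N}$ on $[G,N]$, and there are $z_n\in[G,N]$ with $\cl_G(z_n)\leq1$ and $\cl_{G,N}(z_n)\rightarrow\infty$.
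\end{abelthm}

Both theorems come from a minimal genus problem. For $\eta$ in the image of $H_2(G)\rightarrow H_2(\Gamma)$, let $\ell(\eta)$ be the least genus of a closed surface in $BG$ whose image in $B\Gamma$ represents $\eta$. We call this the \emph{lifted genus}. It gives a lower bound for $\cl_{G,N}$, and in our examples it is unbounded on classes which are represented by tori in $B\Gamma$. There is also a second obstruction, which can be present when $H_2(G)=0$. We detect it by the rank of a Fox derivative.

\begin{freethm}
The free group $G$ of countably infinite rank has a normal subgroup $N$ such that $G\rightarrow G/N$ virtually splits, and there are $z_n\in[G,N]$ with $\cl_G(z_n)=1$ and $\cl_{G,N}(z_n)\geq2n$.
\end{freethm}

In the positive direction, we prove that for a large class of quotients the lifted genus is the only obstruction. Let $\mathcal{P}$ be the class of finitely generated groups having an abelian normal subgroup with virtually polycyclic quotient. It contains the finite groups, the polycyclic groups and the finitely generated metabelian groups.

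\begin{critthm}
Let $G$ be any group and suppose that $\Gamma=G/N$ lies in $\mathcal{P}$.
\newline$(1)$ $\cl_G$ and $\cl_{G,N}$ are equivalent if and only if there is a constant $C$ such that $\ell(\eta)\leq C\gen_\Gamma(\eta)$ for all $\eta$ in the image of $H_2(G)\rightarrow H_2(\Gamma)$.
\newline$(2)$ If this image is finite then $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$.
\end{critthm}

The proof consists of filling a null-homologous surface in $B\Gamma$ by a 3-manifold with few 1-handles. For finite groups this is closely related to the stable classification of surface symmetries by C. Livingston \cite{Li} and by N. Dunfield and W. Thurston \cite{DT}. As an application, the Problem has a positive answer, in a strong form, for hyperbolic groups with quotient in $\mathcal{P}$.

\begin{hypthm}
Let $G$ be a hyperbolic group and suppose that $G/N$ lies in $\mathcal{P}$. The following are equivalent.
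\newline$(1)$ $\W(G,N)=0$.
\newline$(2)$ $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$.
\newline$(3)$ $\cl_G$ and $\cl_{G,N}$ are equivalent.
\end{hypthm}

Our counterexamples are not finitely presented, and we do not decide whether a finitely presented one exists.

\subsection{Outline of Paper}

Section \ref{sec:mixed} recalls what we need about $\W(G,N)$. In Section \ref{sec:lifted} we define the lifted genus and relate it to $\cl_{G,N}$. Section \ref{sec:lower} estimates the genus of homology classes in certain small cancellation groups, and Section \ref{sec:examples} contains the three counterexamples.

The remaining sections are independent of Sections \ref{sec:lower} and \ref{sec:examples}. In Section \ref{sec:handles} we bound $\cl_{G,N}$ by the number of 1-handles of a 3-manifold and study this number under gluing, drilling and branched covers. We prove the Filling Theorem in Section \ref{sec:filling} and deduce the positive results in Section \ref{sec:applications}.

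\section{Mixed Commutator Length}\label{sec:mixed}

Throughout, $p:G\rightarrow\Gamma=G/N$ is the quotient map and $[a,b]=aba^{-1}b^{-1}$. We call $[a,n]$ a \emph{mixed commutator} if $a\in G$ and $n\in N$. Note that $[n,a]=[nan^{-1},n^{-1}]$ is also a mixed commutator. The stable lengths are $\scl_G(z)=\lim\cl_G(z^m)/m$ and $\scl_{G,N}(z)=\lim\cl_{G,N}(z^m)/m$. Homology has integer coefficients unless others are shown.

Let $\mathrm{Q}(G)$ be the space of homogeneous quasimorphisms $G\rightarrow\R$, and let $\mathrm{Q}(N)^G$ be the space of homogeneous quasimorphisms on $N$ which are invariant under conjugation by $G$. Then
\[
\W(G,N)=\frac{\mathrm{Q}(N)^G}{H^1(N;\R)^G+\mathrm{Q}(G)|_N}.
\]
A class in $H^2(G;\R)$ is \emph{bounded} if it has a bounded representative. We use $\W(G,N)$ only through the following results.

\begin{theorem}[\cite{KKMM,K1}; see also \cite{K3}]\label{thm:known}
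\ \newline$(1)$ If $p$ virtually splits then $\W(G,N)=0$.
\newline$(2)$ If $\Gamma$ is amenable then $\W(G,N)$ is isomorphic to the space of bounded classes in the image of $p^*:H^2(\Gamma;\R)\rightarrow H^2(G;\R)$.
\newline$(3)$ If $\W(G,N)=0$ then $\scl_G$ and $\scl_{G,N}$ are equivalent on $[G,N]$. If moreover $N=[G,G]$ then they are equal there.
\end{theorem}

\section{The Lifted Genus}\label{sec:lifted}

Write $G=F/K$ and $\Gamma=F/R$, where $F$ is free and $K\subseteq R$. By Hopf's formula, $p_*:H_2(G)\rightarrow H_2(\Gamma)$ is the natural map
\[
\frac{K\cap[F,F]}{[F,K]}\longrightarrow\frac{R\cap[F,F]}{[F,R]}.
\]
A relation $\prod_{i=1}^g[a_i,b_i]=1$ in $G$ determines a map from the closed oriented surface of genus $g$ to $BG$. Its class in $H_2(G)$ is obtained by lifting the $a_i$ and $b_i$ to $F$ \cite[Section II.5]{Br}.

\begin{definition}
For $\xi\in H_2(G)$, let $\gen_G(\xi)$ be the least $g$ for which $\xi$ arises from such a relation. For $\eta\in p_*H_2(G)$, the \emph{lifted genus} of $\eta$ is
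\[
\ell(\eta)=\min\left\{\gen_G(\xi)\mid p_*\xi=\eta\right\}.
\]
\end{definition}

A surface of genus $g\geq1$ has a fundamental cycle with at most $4g$ simplices. Hence, if $\alpha\in H^2(G;\R)$ has a representative bounded by $B$, then
\begin{equation}\label{eq:bounded}
\left|\langle\alpha,\xi\rangle\right|\leq4B\gen_G(\xi).
\end{equation}

Suppose that $z=\prod_{i=1}^g[a_i,b_i]$ lies in $N$. This expression projects to a relation in $\Gamma$. We refer to the resulting surface in $B\Gamma$, and to its class in $H_2(\Gamma)$, as the surface and the class \emph{of the expression}.

\begin{proposition}\label{pro:lower}
Let $z=\prod_{i=1}^g[a_i,b_i]\in N$ and let $\eta\in H_2(\Gamma)$ be the class of this expression. Then $z\in[G,N]$ if and only if $\eta\in p_*H_2(G)$. In that case
\[
\cl_{G,N}(z)\geq\ell(\eta)-g.
\]
\end{proposition}

\begin{proof}
Lift the expression to $\tilde z\in R\cap[F,F]$. Then $z\in[G,N]$ if and only if $\tilde z\in K[F,R]$. Since $\tilde z$ and $[F,R]$ lie in $[F,F]$, this holds if and only if $\tilde z\in(K\cap[F,F])[F,R]$, which says that $\eta\in p_*H_2(G)$.

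If $z$ is a product of $m$ mixed commutators, lift them to obtain a product $w\in[F,R]$ of $m$ commutators. Then $\tilde zw^{-1}$ lies in $K$, is a product of $g+m$ commutators, and is congruent to $\tilde z$ modulo $[F,R]$. Therefore $\ell(\eta)\leq g+m$.
\end{proof}

\section{A Lower Bound for the Genus}\label{sec:lower}

In this section we prove the estimate used in the first two examples. The method is the usual Euler characteristic count for diagrams on surfaces, as in the work of M. Culler \cite{Cu} and A. Olshanskii \cite{Ol}. We give the argument in the form that we need.

Let $F$ be a free group with a fixed finite basis. A \emph{syllable} of a cyclically reduced cyclic word is a maximal subword which is a power of one generator.

\begin{definition}
A family $\{r_n\}$ of cyclically reduced words is \emph{separated} if each cyclic word $r_n$ has $m_n\geq36$ syllables, and no ordered pair of consecutive syllables occurs at two different places in the collection of cyclic words $r_n$, $r_n^{-1}$.
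\end{definition}

\begin{proposition}\label{pro:genus}
Let $\{r_n\}$ be separated. Let $w\in F$ be written as a product of conjugates of the $r_n^{\pm1}$, and let $c_n$ be the exponent sum of $r_n$ in this product. If $w$ is a product of $g$ commutators in $F$ then
\[
\sum_n|c_n|\,m_n\leq72g.
\]
\end{proposition}

\begin{proof}
Let $X$ be the wedge of circles with $\pi_1(X)=F$. Consider compact oriented surfaces $S$, possibly disconnected or empty, with a map to $X$ such that the genera of the components add up to at most $g$, each boundary circle reads some $r_n^{\pm1}$, and the signed number of circles reading $r_n^{\pm1}$ is $c_n$. The two expressions for $w$ provide such a surface. Choose one with as few boundary circles as possible, and make the map transverse to the midpoints of the circles of $X$. The arcs in the preimage of the midpoints match the letters on $\partial S$ in mutually inverse pairs.

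We claim that no arc joins a letter of a circle reading $r_n$ to the corresponding letter of a circle reading $r_n^{-1}$. Otherwise, cutting along the arc would merge the two circles into one that is null-homotopic in $X$. Capping it with a disc would preserve the genus and the $c_n$, and would contradict minimality.

Take one polygon for each boundary circle, with one side for each letter, and glue the sides according to the matching. The result is a closed oriented surface $\widehat S$. It can also be obtained from a regular neighborhood of the union of $\partial S$ and the arcs by capping off all boundary circles. Hence its total genus is at most $g$, and $\chi(\widehat S)\geq-2g$. No vertex of $\widehat S$ has valence one, since the $r_n$ are cyclically reduced. Call a vertex of a polygon a \emph{corner} if its image has valence at least three, and a \emph{junction} if it separates two syllables.

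Consider the closed segment of the boundary of a polygon which is formed by two consecutive syllables. If it contained no corner then its three junctions would be glued to junctions, so the two syllables would be glued to two consecutive syllables. As the family is separated, these would be corresponding syllables of some $r_n$ and $r_n^{-1}$, contrary to the claim. A polygon reading $r_n^{\pm1}$ has $m_n$ such segments, and each corner lies in at most three of them. So the polygon has at least $m_n/3$ corners.

Now erase the vertices of valence two. For a polygon $P$, let $k_P$ and $m_P$ be its numbers of corners and syllables. There remain $\frac12\sum k_P$ edges and at most $\frac13\sum k_P$ vertices. Thus
\[
-2g\leq\chi(\widehat S)\leq\sum_P\left(1-\frac{k_P}{6}\right)\leq\sum_P\left(1-\frac{m_P}{18}\right)\leq-\sum_P\frac{m_P}{36}.
\]
At least $|c_n|$ of the polygons read $r_n^{\pm1}$, and the result follows.
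\end{proof}

Taking $w=1$ and $g=0$, we see that each $c_n$ is a well-defined homomorphism from the normal closure of $\{r_n\}$ to $\Z$. It is invariant under conjugation by $F$.

\section{Examples}\label{sec:examples}

For a finite nonempty set $E$ of positive integers, put
\[
s_E(x,y)=\prod_{e\in E}[x^e,y^e],
\]
with the factors in increasing order. The pairs of consecutive syllables in this cyclic word are
\[
(x^e,y^e),\quad(y^e,x^{-e}),\quad(x^{-e},y^{-e}),\quad(y^{-e},x^{e'}),
\]
where $e'$ follows $e$ cyclically. Those in its inverse are
\[
(y^{-e},x^{-e}),\quad(x^e,y^{-e}),\quad(y^e,x^e),\quad(x^{-e'},y^e).
\]
These eight patterns of letters and signs are distinct. Therefore, if the sets $E$ are disjoint, a pair is located by its pattern and the exponent of $y$.

\begin{theorem}\label{thm:split}
There is a finitely generated group $G$ with a normal subgroup $N$ such that $G\rightarrow G/N$ virtually splits, and there are $z_n\in[G,N]$ with
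\[
\cl_G(z_n)\leq1\qquad\text{and}\qquad\cl_{G,N}(z_n)\rightarrow\infty.
\]
\end{theorem}

\begin{proof}
For $n\geq5$ choose disjoint sets $E_n$ with $|E_n|=n$. Let $F_0$ be free on $x,y,\bar x,\bar y$ and put
\[
s_n=s_{E_n}(x,y),\qquad\bar s_n=s_{E_n}(\bar x,\bar y),\qquad r_n=s_n\bar s_n^{-1}.
\]
The word $r_n$ has $8n$ syllables. The only pairs in $r_n^{\pm1}$ which mix barred and unbarred letters are $(y^{-e},\bar y^e)$ and $(\bar y^{-e},y^e)$ with $e=\max E_n$, and $(\bar x^{-e},x^e)$ and $(x^{-e},\bar x^e)$ with $e=\min E_n$. Each occurs once. By the discussion above, $\{r_n\}$ is separated.

Let $K_0$ be the normal closure of the $r_n$ in $F_0$ and let $\Lambda=F_0/K_0$. The involution $\sigma$ exchanging barred and unbarred letters sends $r_n$ to $r_n^{-1}$, so it acts on $\Lambda$. Define
\[
G=\Lambda\ast\langle t\rangle,\qquad\Gamma=\Lambda\rtimes\langle\sigma\rangle,
\]
where $t$ has infinite order and $\sigma$ has order two. Let $p:G\rightarrow\Gamma$ be the identity on $\Lambda$ and send $t$ to $\sigma$, and let $N=\ker p$. The index two subgroup $\Lambda$ of $\Gamma$ lifts to $G$, so $p$ virtually splits. We take $F=F_0\ast\langle t\rangle$, so that $K$ is the normal closure of the $r_n$ in $F$.

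Let $z_n=[s_n,t]$. Then $p(z_n)=s_n\bar s_n^{-1}=1$, so $z_n\in N$. Let $\eta_n\in H_2(\Gamma)$ be the class of this expression. In $F$, the elements $txt^{-1}$ and $tyt^{-1}$ are congruent to $\bar x$ and $\bar y$ modulo $R$, and $R$ is central modulo $[F,R]$. Since $s_n$ is a product of commutators, it follows that $ts_nt^{-1}\equiv\bar s_n$ and $[s_n,t]\equiv r_n$ modulo $[F,R]$. Hence $\eta_n=p_*[r_n]$, and $z_n\in[G,N]$ by Proposition \ref{pro:lower}.

It remains to estimate $\ell(\eta_n)$. The homomorphism $c_n:K_0\rightarrow\Z$ changes sign under $\sigma$, so its reduction modulo $2$ is invariant under conjugation by $F_0\rtimes\langle\sigma\rangle$. The map $F\rightarrow F_0\rtimes\langle\sigma\rangle$ carries $R$ to $K_0$. Composing, we obtain a homomorphism $\theta_n:R\rightarrow\Z/2$ which vanishes on $[F,R]$ and on $r_m$ for $m\neq n$, and which has $\theta_n(r_n)=1$. If $w\in K\cap[F,F]$ represents a preimage of $\eta_n$ then $\theta_n(w)=1$, so the exponent sum of $r_n$ in $w$ is odd. Proposition \ref{pro:genus} now gives $8n\leq72\ell(\eta_n)$. By Proposition \ref{pro:lower},
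\[
\cl_{G,N}(z_n)\geq\frac n9-1.\qedhere
\]
\end{proof}

By Theorem \ref{thm:known}(1), this answers the Problem. In the next example $H_2(\Gamma)$ is infinite cyclic, and the lifted genus is unbounded but sublinear. Related small cancellation constructions were used by A. Muranov to obtain unbounded commutator length with vanishing stable commutator length \cite{Mu}, and by R. Frigerio and A. Sisto to obtain unbounded classes from infinitely many surface relators \cite{FS}.

\begin{theorem}\label{thm:abelian}
There is a two-generator group $G$ with abelianization $\Z^2$ such that, for $N=[G,G]$, we have $\W(G,N)=0$ and $\scl_G=\scl_{G,N}$ on $[G,N]$, and there are $z_n\in[G,N]$ with $\cl_G(z_n)\leq1$ and $\cl_{G,N}(z_n)\rightarrow\infty$.
\end{theorem}

\begin{proof}
For $k\geq0$ let $E_k=\{10^kj\mid1\leq j\leq9\}$ and $r_k=s_{E_k}(x,y)$. These words have $36$ syllables each and form a separated family. Put
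\[
G=\left\langle x,y\mid r_0,r_1,r_2,\ldots\right\rangle.
\]
Then $\Gamma=\Z^2$. We identify $H_2(\Gamma)$ with $\Z$ so that $[x^a,y^b]$ represents $ab$. Since $1^2+\cdots+9^2=285$, we have
\[
p_*[r_k]=285\cdot100^k,\qquad\gen_G[r_k]\leq9.
\]
By (\ref{eq:bounded}), no nonzero class in $H^2(\Gamma;\R)$ pulls back to a bounded class. Theorem \ref{thm:known} gives $\W(G,N)=0$ and the equality of the stable lengths.

Let $d_n=1+100+\cdots+100^{n-1}$ and $z_n=[x^{285d_n},y]$. The class of this expression is $285d_n=d_n\,p_*[r_0]$, so $z_n\in[G,N]$. Every preimage of this class has the form $\sum c_k[r_k]$ with
\begin{equation}\label{eq:digits}
\sum_kc_k100^k=d_n.
\end{equation}
We claim that (\ref{eq:digits}) implies $\sum|c_k|\geq n$. Take an integer solution minimizing $\sum|c_k|$. Then $|c_k|\leq50$ for all $k$, since otherwise carrying $\pm100$ from $c_k$ to $c_{k+1}$ would reduce the sum. Reducing modulo successive powers of $100$ shows that $c_0=\cdots=c_{n-1}=1$, which proves the claim.

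Proposition \ref{pro:genus} gives $36n\leq72\ell(285d_n)$. Hence $\cl_{G,N}(z_n)\geq n/2-1$ by Proposition \ref{pro:lower}.
\end{proof}

Our last example has $H_2(G)=0$, so Proposition \ref{pro:lower} gives no lower bound. We use a rank estimate instead. Ranks were used to compute mixed commutator lengths in wreath products in \cite{K2}.

\begin{theorem}\label{thm:free}
The free group $G$ of countably infinite rank has a normal subgroup $N$ such that $G\rightarrow G/N$ virtually splits, and there are $z_n\in[G,N]$ with $\cl_G(z_n)=1$ and $\cl_{G,N}(z_n)\geq2n$.
\end{theorem}

\begin{proof}
Let $P$ be free on $x_1,y_1,x_2,y_2,\ldots$, let $G=P\ast\langle t\rangle$, and let $\Gamma=P\times\Z/2$, with $t$ mapping to the generator of $\Z/2$. The subgroup $P$ lifts, so $p$ virtually splits. Put
\[
s_n=\prod_{i=1}^n[x_i,y_i],\qquad z_n=[s_n,t].
\]
Conjugation by $t$ fixes the $x_i$ and $y_i$ modulo $N$. Hence it fixes $s_n$ modulo $[G,N]$, and $z_n\in[G,N]$.

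Let $a\mapsto\hat a$ be the retraction $G\rightarrow P$ which kills $t$, and let $D:G\rightarrow\mathbb{F}_2[P]$ be the Fox derivative with respect to $t$. That is, $D(t)=1$, $D(P)=0$ and $D(ab)=D(a)+\hat aD(b)$. The restriction of $D$ to $N$ is additive. It takes values in the augmentation ideal $I$, because elements of $N$ have even exponent sum in $t$. Moreover $D(z_n)=s_n-1$, and $D([a,\nu])=(\hat a-1)D(\nu)$ for $\nu\in N$. So if $z_n=\prod_{j=1}^m[a_j,\nu_j]$ with $\nu_j\in N$, then
\[
s_n-1=\sum_{j=1}^m(\hat a_j-1)D(\nu_j).
\]
Since $P$ is free, $I^2/I^3\cong V\otimes V$ where $V=H_1(P;\mathbb{F}_2)$. In $V\otimes V$ the right side is a tensor of rank at most $m$. The left side is $\sum_{i=1}^n(x_i\otimes y_i-y_i\otimes x_i)$, which has rank $2n$. Therefore $m\geq2n$.
\end{proof}

\section{Handle Decompositions of 3-Manifolds}\label{sec:handles}

We now turn to upper bounds. From here on, 3-manifolds are compact, connected and oriented, and a manifold \emph{over} $\Gamma$ is one equipped with a map to $B\Gamma$. We use the standard fact that oriented bordism agrees with integral homology in dimensions two and three.

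\begin{definition}
For a 3-manifold $M$, let $h(M)$ be the least number of 1-handles in a handle decomposition of $M$ which starts from a single 0-handle.
\end{definition}

\begin{proposition}\label{pro:upper}
Let $z=\prod_{i=1}^g[a_i,b_i]\in N$. If the surface $\Sigma$ of this expression bounds a 3-manifold $M$ over $\Gamma$, then $z\in[G,N]$ and $\cl_{G,N}(z)\leq h(M)$.
\end{proposition}

\begin{proof}
Let $h=h(M)$, and let $H$ be the handlebody formed by the 0-handle and the $h$ 1-handles. Turning the other handles upside down, we see that the closure of $M-H$ is obtained from a collar of $\Sigma$ by adding 0-handles and 1-handles. It is connected, so the 0-handles can be cancelled. We may slide the feet of the remaining $h-g$ handles into a disc of $\Sigma$.

Let $S$ be $\partial H$ with an open disc removed. By the previous paragraph, $\pi_1(S)$ has a basis $\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h$ with $\partial S=\prod[\alpha_i,\beta_i]$, such that $\alpha_i,\beta_i$ map to $p(a_i),p(b_i)$ for $i\leq g$ and $\alpha_i$ maps to $1\in\Gamma$ for $i>g$. Lift $\pi_1(S)\rightarrow\Gamma$ to a homomorphism $\rho:\pi_1(S)\rightarrow G$ with $\rho(\alpha_i)=a_i$ and $\rho(\beta_i)=b_i$ for $i\leq g$, and $\rho(\alpha_i)=1$ for $i>g$. Then $\rho(\partial S)=z$.

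There is another basis $\alpha_i',\beta_i'$ with $\partial S=\prod[\alpha_i',\beta_i']$ in which every $\beta_i'$ is null-homotopic in $H$. Since $H$ is a manifold over $\Gamma$, we have $\rho(\beta_i')\in N$. Thus $z=\prod_{i=1}^h[\rho(\alpha_i'),\rho(\beta_i')]$ is a product of $h$ mixed commutators.
\end{proof}

We need three properties of $h$. Note first that attaching 2-handles and 3-handles does not increase it.

\begin{lemma}\label{lem:glue}
If $M$ is obtained by gluing $M_1$ to $M_2$ along $c\geq1$ boundary components, then $h(M)\leq h(M_1)+h(M_2)+c-1$. Also $h(M_1\#M_2)\leq h(M_1)+h(M_2)$.
\end{lemma}

\begin{proof}
Identifying two boundary components amounts to attaching one 1-handle, some 2-handles and a 3-handle. One of the $c$ new 1-handles cancels a 0-handle. For the connected sum, note that deleting an open ball amounts to attaching a trivial 2-handle or removing a 3-handle, and then glue along the spheres.
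\end{proof}

The next lemma allows us to drill out curves in arbitrary homotopy classes at a fixed cost. It rests on the familiar fact that every element of a free group is the image of a primitive element after one stabilization.

\begin{lemma}\label{lem:drill}
Given $\gamma_1,\ldots,\gamma_k\in\pi_1(M)$, there is a link $L_1\cup\cdots\cup L_k$ in the interior of $M$, with $L_j$ freely homotopic to $\gamma_j$, whose exterior $E$ satisfies $h(E)\leq h(M)+2k$.
\end{lemma}

\begin{proof}
Let $h=h(M)$, and write $\gamma_j$ as a word $w_j$ in the generators $x_1,\ldots,x_h$ given by the 1-handles. Introduce $k$ cancelling pairs of 1- and 2-handles. The new generators $u_1,\ldots,u_k$ are trivial in $\pi_1(M)$. Let $H$ be the enlarged handlebody. The elements $x_i$ and $u_jw_j$ form a basis of $\pi_1(H)$, and this change of basis is realized by handle slides. Hence $H$ is the boundary sum of a handlebody of genus $h$ and $k$ solid tori whose cores $L_j$ are freely homotopic to $u_jw_j$.

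Drilling out $L_j$ replaces its solid torus by $T^2\times[0,1]$, which has a decomposition with two 1-handles and one 2-handle. The remaining handles of $M$ have index at least two and are attached along $\partial H$. So $h(E)\leq h+2k$.
\end{proof}

\begin{lemma}\label{lem:multiple}
Suppose that $\partial M$ is empty or a union of tori. Then for each $n\geq1$ there is a branched cover $M_n\rightarrow M$ of degree $n$, unbranched near the boundary, such that $h(M_n)$ and the number of components of $\partial M_n$ are bounded independently of $n$.
\end{lemma}

\begin{proof}
Write $M$ as the exterior of a possibly empty link $L$ in a closed manifold $\widehat M$. We use two theorems of J. W. Alexander. By \cite{A1} there is a cover $\pi:\widehat M\rightarrow S^3$ branched over a link $B$. After a small isotopy, $\pi$ embeds $L$ in $S^3-B$. By \cite{A2}, the link $B\cup\pi(L)$ is a closed braid about some axis. Let $J$ be the preimage of the axis. The exterior $E$ of $J$ in $M$ fibers over $S^1$, and each meridian of $J$ maps to a generator of $\pi_1(S^1)$. In particular the fiber $S$ is connected, and it has nonempty boundary.

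Let $E_n$ be the corresponding $n$-fold cyclic cover of $E$. It is a mapping torus with fiber $S$. So it is obtained from the handlebody $S\times[0,1]$ by attaching one 1-handle and some 2-handles, and it has no more boundary components than $S$. Filling in solid tori over $J$ gives the cyclic branched cover $M_n$. This adds only 2- and 3-handles, so $h(M_n)\leq\beta_1(S)+1$.
\end{proof}

\section{Filling Theorem}\label{sec:filling}

\begin{definition}
A group $\Gamma$ has \emph{small fillings} if there is a constant $C$ with the following property. Every closed connected oriented surface over $\Gamma$ of genus $g$ which represents $0\in H_2(\Gamma)$ bounds a 3-manifold $M$ over $\Gamma$ with $h(M)\leq g+C$.
\end{definition}

Not every group has this property. By Proposition \ref{pro:upper}, the quotient in Theorem \ref{thm:free} does not.

\begin{theorem}[Filling Theorem]\label{thm:filling}
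Every group in $\mathcal{P}$ has small fillings.
\end{theorem}

The proof is an induction on abelian extensions, and is given at the end of the section. The induction starts from the pigeonhole argument of Dunfield and Thurston \cite[Section 6]{DT}.

\begin{lemma}\label{lem:finite}
Finite groups have small fillings.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a null-homologous surface over $\Gamma$ of genus $g\geq|\Gamma|$. View $\Sigma$ as the double of a disc with $g$ holes, and let $\delta_1,\ldots,\delta_g$ be the standard loops around the holes. Two of the $g+1$ products $\delta_1\cdots\delta_j$, for $0\leq j\leq g$, have the same image in $\Gamma$. Hence some $\delta_{i+1}\cdots\delta_j$ with $i<j$ is trivial in $\Gamma$. This loop is homotopic to a nonseparating simple closed curve. Compressing it gives a null-homologous surface of genus $g-1$, and any filling of that surface gives a filling of $\Sigma$ with one more 1-handle.

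We are reduced to surfaces of genus less than $|\Gamma|$. These admit only finitely many homotopy classes of maps to $B\Gamma$, and we choose a filling for each null-homologous one.
\end{proof}

For the rest of the section we fix an extension
\begin{equation}\label{eq:extension}
1\rightarrow A\rightarrow\Gamma\rightarrow Q\rightarrow1
\end{equation}
with $\Gamma$ finitely generated, $A$ abelian and $Q$ virtually polycyclic. We write $A$ additively. Since $Q$ is finitely presented, $A$ is generated as a $\Z Q$-module by finitely many elements $a_1,\ldots,a_k$, with $k\geq1$. The ring $\Z Q$ is Noetherian \cite{Ha}, so the abelian groups $H_i(Q)$ and $H_i(Q;A)$ are finitely generated. We write $\lambda\mapsto\bar\lambda$ for the involution of $\Z Q$ which inverts the elements of $Q$, and we identify $H_2(A)$ with $\bigwedge^2A$.

We first fill collections of tori over $A$. The moves in the next proof are those used to compare surface symmetries in \cite{Li,DT}.

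\begin{lemma}\label{lem:moves}
Suppose that $\Gamma$ has $d$ generators. Let $T_1,\ldots,T_c$, with $c\geq1$, be tori over $A$ whose total class vanishes in the coinvariants $(\bigwedge^2A)_Q$. Then $T_1\sqcup\cdots\sqcup T_c$ bounds a 3-manifold $V$ over $\Gamma$ with $h(V)\leq c+k+d$.
\end{lemma}

\begin{proof}
We describe a torus over $\Gamma$ by a commuting pair of elements. Let $x_1,\ldots,x_d$ generate $\Gamma$. Let $\Sigma$ be the connected sum of the $T_i$, of $k$ tori $(a_j,a_j')$ with $a_j'=0$, and of $d$ tori $(x_i,1)$. It suffices to show that $\Sigma$ bounds a handlebody over $\Gamma$, since attaching 2-handles to that handlebody produces $V$. We will change the labels by homeomorphisms of $\Sigma$ until every summand has a trivial entry.

Two kinds of homeomorphism are available. First, we may drag one summand around a loop in the rest of $\Sigma$. The boundary of the summand is trivial in $\Gamma$, so this conjugates its two labels and leaves all other labels unchanged. Because of the tori $(x_i,1)$, we can in this way apply any $q\in Q$ to any one summand labelled in $A$. For the same reason we can reorder the summands. Second, on one or two summands labelled in $A$ we may make any symplectic change of basis. In particular we have the action of $SL_2(\Z)$ on one summand, and the move
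\[
(u,v),\ (b,b')\ \longmapsto\ (u-b,v),\ (b,b'+v)
\]
together with its inverse.

Apply $q$ to $(a_j,a_j')$, perform this move or its inverse, and then apply $q^{-1}$. By repeating this we realize, for any $\lambda_1,\ldots,\lambda_k\in\Z Q$, the transformation
\begin{equation}\label{eq:move}
(u,v)\longmapsto\Big(u-\sum_j\lambda_ja_j,\ v\Big),\qquad a_j'\longmapsto a_j'+\bar\lambda_jv.
\end{equation}
When $v=0$, this changes $u$ arbitrarily and does not affect the $a_j'$. Hence, for every $b\in A$, the labels $(0,0)$, $(b,0)$, $(0,b)$ and $(-b,b)$ can be converted into one another without affecting the other summands.

Using (\ref{eq:move}), make the first entry of each $T_i$ zero, and then convert it to $(0,0)$. The total class in $(\bigwedge^2A)_Q$ has not changed. So $(a_1',\ldots,a_k')$ now lies in the kernel of
\[
\Phi:A^k\rightarrow\big({\textstyle\bigwedge^2}A\big)_Q,\qquad\Phi(b_1,\ldots,b_k)=\sum_ja_j\wedge b_j.
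\]
In $(A\otimes A)_Q$ we have $(\sum\lambda_ja_j)\otimes b=\sum a_j\otimes\bar\lambda_jb$. By right exactness, the map $A^k\rightarrow(A\otimes A)_Q$ is onto, and its kernel is generated by the vectors $(\bar\lambda_jb)_j$ with $\sum\lambda_ja_j=0$. To pass to $(\bigwedge^2A)_Q$ we kill the elements $b\otimes b$. Therefore $\ker\Phi$ is generated by the vectors $(\bar\lambda_jb)_j$ for which $\sum\lambda_ja_j$ is either $0$ or $b$.

Given such a vector, convert the summand $T_1$ from $(0,0)$ to $(0,b)$ and apply (\ref{eq:move}). This adds the vector to $(a_j')_j$ and leaves $T_1$ labelled $(0,b)$ or $(-b,b)$, which we convert back to $(0,0)$. The process is reversible. Thus we can make every $a_j'$ zero, and then every summand has a trivial entry.
\end{proof}

\begin{lemma}\label{lem:tori}
There is a constant $C_1$ such that any $k$ tori over $A$ whose total class vanishes in $H_2(\Gamma)$ bound a 3-manifold $V$ over $\Gamma$ with $h(V)\leq C_1$.
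\end{lemma}

\begin{proof}
Let $Z$ be the kernel of $(\bigwedge^2A)_Q\rightarrow H_2(\Gamma)$. In the Lyndon--Hochschild--Serre spectral sequence of (\ref{eq:extension}), the only differentials arriving at $(\bigwedge^2A)_Q$ come from $H_2(Q;A)$ and from a subgroup of $H_3(Q)$. So $Z$ has finitely many generators $\kappa_1,\ldots,\kappa_s$. Represent each $\kappa_i$ by a nonempty union of tori over $A$, and choose a 3-manifold $Y_i$ over $\Gamma$ which they bound.

The given tori have class $\sum n_i\kappa_i$ for some integers $n_i$. For each $i$ with $n_i\neq0$, apply Lemma \ref{lem:multiple} to $Y_i$ in degree $|n_i|$, and reverse the orientation if $n_i<0$. We obtain manifolds $Y_i'$ over $\Gamma$ whose boundaries consist of tori over $A$ and represent $n_i\kappa_i$. The numbers $h(Y_i')$ and the numbers of boundary tori are bounded independently of the $n_i$.

The given tori, together with the components of the $-\partial Y_i'$, form a collection of bounded size whose class vanishes in $(\bigwedge^2A)_Q$. Fill this collection using Lemma \ref{lem:moves} and glue on the $Y_i'$. The bound follows from Lemma \ref{lem:glue}.
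\end{proof}

\begin{proposition}\label{pro:extension}
In the extension $(\ref{eq:extension})$, if $Q$ has small fillings then so does $\Gamma$.
\end{proposition}

\begin{proof}
First we note that there is a constant $C_2$ such that every class in $H_3(Q)$ is represented by a closed manifold $Y$ over $Q$ with $h(Y)\leq C_2$. Indeed, represent the finitely many generators of $H_3(Q)$ by manifolds, represent their multiples by Lemma \ref{lem:multiple}, and take connected sums.

Let $\Sigma$ be a null-homologous surface of genus $g$ over $\Gamma$. It bounds some manifold $M'$ over $\Gamma$, for which we have no estimate. By hypothesis, it also bounds a manifold $M$ over $Q$ with $h(M)\leq g+C_Q$, where $C_Q$ depends only on $Q$. Consider the closed manifold $X=M\cup_\Sigma-M'$ over $Q$. After replacing $M$ by $M\#Y$ for a suitable $Y$, we may assume that $[X]=0$ in $H_3(Q)$. After a further connected sum with $d$ copies of $S^1\times S^2$, we may also assume that $\pi_1(M)\rightarrow Q$ is onto. At this point
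\[
h(M)\leq g+C_Q+C_2+d.
\]

The fiber of $B\Gamma\rightarrow BQ$ is $BA$. So the only obstruction to extending the given lift on $\Sigma$ to all of $M$ is a class
\[
o\in H^2(M,\Sigma;A)\cong H_1(M;A),
\]
where the coefficients are twisted through $Q$ and the isomorphism is Poincar\'e duality. The lift is already defined on $M'$. Hence the map $H^2(M,\Sigma;A)\cong H^2(X,M';A)\rightarrow H^2(X;A)$ sends $o$ to the pullback of the extension class $e\in H^2(Q;A)$. It follows that the image of $o$ in $H_1(Q;A)$ is $e\cap[X]=0$.

Let $U$ be the kernel of $\pi_1(M)\rightarrow Q$. It acts trivially on $A$, so there is an exact sequence
\[
\left(H_1(U)\otimes A\right)_Q\rightarrow H_1(M;A)\rightarrow H_1(Q;A).
\]
Since the $a_j$ generate the module $A$, we can write $o=\sum_{j=1}^k[\gamma_j]\otimes a_j$ with $\gamma_j\in U$. Let $L$ be the link given by Lemma \ref{lem:drill} and let $E$ be its exterior. Then $o$ comes from $H_1(L;A)\cong H^2(M,E;A)$, so it restricts to zero in $H^2(E,\Sigma;A)$. Therefore the lift extends over $E$, and $E$ is a manifold over $\Gamma$.

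The boundary of $E$ consists of $\Sigma$ and $k$ tori. The meridians and longitudes of $L$ are trivial in $Q$, so these are tori over $A$. Their total class in $H_2(\Gamma)$ is $-[\Sigma]=0$. Reverse their orientations and fill them with the manifold $V$ of Lemma \ref{lem:tori}. Then $\Sigma$ bounds $E\cup V$ over $\Gamma$, and by Lemmas \ref{lem:glue} and \ref{lem:drill},
\[
h(E\cup V)\leq g+C_Q+C_2+d+2k+C_1+k-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filling}]
A virtually polycyclic group $Q$ has a polycyclic normal subgroup $P$ of finite index. The group $Q/P$ has small fillings by Lemma \ref{lem:finite}. Applying Proposition \ref{pro:extension} along the derived series of $P$, we find that $Q$ has small fillings. One more application gives the result for every group in $\mathcal{P}$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A criterion for equivalence}

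The Filling Theorem shows that the lower bound of Proposition \ref{pro:lower} is nearly sharp.

\begin{corollary}\label{cor:twosided}
Suppose that $\Gamma\in\mathcal{P}$. There is a constant $C_\Gamma$, depending only on $\Gamma$, with the following property. If $z=\prod_{i=1}^g[a_i,b_i]\in[G,N]$ and $\eta$ is the class of this expression, then
\[
\ell(\eta)-g\leq\cl_{G,N}(z)\leq\ell(\eta)+g+C_\Gamma.
\]
\end{corollary}

\begin{proof}
The first inequality is Proposition \ref{pro:lower}. For the second, choose a product of $\ell(\eta)$ commutators which is trivial in $G$ and whose class maps to $\eta$. Multiplying the given expression by the inverse of this product, we obtain an expression for $z$ with $g+\ell(\eta)$ commutators whose class is zero. Now apply Theorem \ref{thm:filling} and Proposition \ref{pro:upper}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be any group and suppose that $\Gamma=G/N$ lies in $\mathcal{P}$.
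\newline$(1)$ $\cl_G$ and $\cl_{G,N}$ are equivalent if and only if there is a constant $C$ such that $\ell(\eta)\leq C\gen_\Gamma(\eta)$ for all $\eta$ in the image of $H_2(G)\rightarrow H_2(\Gamma)$.
\newline$(2)$ If this image is finite then $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$.
\end{theorem}

\begin{proof}
Let $z\in[G,N]$ be nontrivial, and write it as a product of $g=\cl_G(z)\geq1$ commutators. The class $\eta$ of this expression has $\gen_\Gamma(\eta)\leq g$. If the inequality in (1) holds, Corollary \ref{cor:twosided} gives $\cl_{G,N}(z)\leq(C+1+C_\Gamma)g$. If the image is finite then $\ell$ is bounded, and the same corollary gives (2).

Conversely, suppose that $\cl_{G,N}\leq C'\cl_G$. Let $\eta\in p_*H_2(G)$ and $g=\gen_\Gamma(\eta)$. Lift a relation of genus $g$ representing $\eta$ to a product $z\in N$ of $g$ commutators. By Proposition \ref{pro:lower}, $z\in[G,N]$ and $\ell(\eta)\leq g+\cl_{G,N}(z)\leq(1+C')g$.
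\end{proof}

Since free groups have trivial second homology, we obtain the following.

\begin{corollary}
Let $F$ be a free group of finite rank, and let $N$ be its second derived subgroup or a term of its lower central series. Then there is a constant $C$ such that
\[
\cl_F(z)\leq\cl_{F,N}(z)\leq\cl_F(z)+C
\]
for all $z\in[F,N]$.
\end{corollary}

\subsection{Hyperbolic groups}

In Theorem \ref{thm:abelian}, the space $\W(G,N)$ vanishes because a nonzero cohomology class fails to be bounded. This cannot happen in a hyperbolic group, where every class in $H^2(G;\R)$ is bounded \cite{Mi}.

\begin{theorem}\label{thm:hyperbolic}
Let $G$ be a hyperbolic group and suppose that $G/N$ lies in $\mathcal{P}$. The following are equivalent.
\newline$(1)$ $\W(G,N)=0$.
\newline$(2)$ $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$.
\newline$(3)$ $\cl_G$ and $\cl_{G,N}$ are equivalent.
\end{theorem}

\begin{proof}
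The group $\Gamma$ is amenable. By Theorem \ref{thm:known}(2) and \cite{Mi}, condition (1) holds if and only if $p^*:H^2(\Gamma;\R)\rightarrow H^2(G;\R)$ is zero. Since $H_2(G)$ is finitely generated, this holds if and only if $p_*H_2(G)$ is finite. So (1) implies (2) by Theorem \ref{thm:criterion}, and (2) clearly implies (3).

Suppose that (1) fails. Choose $\eta\in p_*H_2(G)$ and $\alpha\in H^2(\Gamma;\R)$ with $\langle\alpha,\eta\rangle\neq0$. The class $p^*\alpha$ is bounded, so (\ref{eq:bounded}) gives $\ell(n\eta)\geq\varepsilon n$ for some $\varepsilon>0$ and all $n\geq1$. On the other hand, $\gen_\Gamma(n\eta)$ is the commutator length of the $n$th power of $\eta$ in $F/[F,R]$. This group is a central extension of $\Gamma$, hence is amenable, and so its stable commutator length vanishes \cite{Ba}. Thus $\gen_\Gamma(n\eta)/n\rightarrow0$, and (3) fails by Theorem \ref{thm:criterion}.
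\end{proof}

We close with the case that our results leave open.

\begin{question}
Is there a finitely presented group $G$, with a normal subgroup $N$, such that $\W(G,N)=0$ while $\cl_G$ and $\cl_{G,N}$ are not equivalent? Can $G$ be free of finite rank?
\end{question}

\begin{thebibliography}{KKMM}

\bibitem[A1]{A1} J. W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem[A2]{A2} J. W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. U.S.A. \textbf{9} (1923), 93--95.

\bibitem[Ba]{Ba} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991), 109--150.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Cu]{Cu} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

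\bibitem[DT]{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem[FS]{FS} R. Frigerio and A. Sisto, \emph{Central extensions and bounded cohomology}, Ann. H. Lebesgue \textbf{6} (2023), 225--258.

\bibitem[Ha]{Ha} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[K1]{K1} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{The space of non-extendable quasimorphisms}, arXiv:2107.08571.

\bibitem[K2]{K2} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{Mixed commutator lengths, wreath products and general ranks}, arXiv:2203.04048.

\bibitem[K3]{K3} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{Survey on invariant quasimorphisms and stable mixed commutator length}, arXiv:2212.11180.

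\bibitem[K4]{K4} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains}, arXiv:2605.19843.

\bibitem[KKMM]{KKMM} M. Kawasaki, M. Kimura, T. Matsushita and M. Mimura, \emph{Bavard's duality theorem for mixed commutator length}, Enseign. Math. \textbf{68} (2022), 441--481; arXiv:2007.02257.

\bibitem[Li]{Li} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. \textbf{32} (1985), 249--255.

\bibitem[Mi]{Mi} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem[Mu]{Mu} A. Muranov, \emph{Finitely generated infinite simple groups of infinite square width and vanishing stable commutator length}, J. Topol. Anal. \textbf{2} (2010), 341--384.

\bibitem[Ol]{Ol} A. Yu. Olshanskii, \emph{Diagrams of homomorphisms of surface groups}, Sibirsk. Mat. Zh. \textbf{30} (1989), no. 6, 150--171.

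\end{thebibliography}

\end{document}
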